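# Collective Periodic Orbits of Arbitrary Period in a Kicked Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of kicked spins is known to carry manifolds of period-two orbits when the number of spins is a multiple of four. We prove the converse at every period and every nonzero coupling, for families in which no spin is pinned to a pole of its Bloch sphere. The tool is the Ax–Schanuel theorem. For all other ring lengths and all but countably many couplings, every orbit avoiding the poles is nondegenerate. Traces weighted away from the poles then obey the Gutzwiller formula. For multiples of four, such traces grow with the spin quantum number at every period greater than one. On other regular lattices, the rule is replaced by the singularity of the coupling matrix.

*Introduction* — Trace formulas connect quantum spectra to classical periodic orbits (POs), and their form depends on how these orbits lie in phase space. A nondegenerate orbit enters Gutzwiller's formula [1] with an amplitude of order one. Continuous families, such as the tori of Berry and Tabor [2], contribute a power of the inverse Planck constant. In single-particle chaos nondegeneracy is usually taken for granted, because a small change of the Hamiltonian achieves it [3].

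This argument is not available for a many-body system of identical constituents. Its Hamiltonian has only a few parameters, and degeneracies can survive every change of them. Akila, Waltner, Gutkin, Braun and Guhr [4] found such a case in a ring of $N$ kicked spins. For $N=4k$ the POs of period $T=2$ include a four-dimensional manifold of collective motions, and the numerical action spectrum has giant peaks. No such peaks were seen for other $N$.

The follow-up work [5] found further manifolds, included an on-site torsion and studied the peak heights semiclassically; see Ref. [6] for a recent review. Related families, on which the fields of neighboring spins cancel, cause scarring in undriven magnets [7]. All these works construct families. To our knowledge, none proves their absence for the remaining $N$, even at period two.

We pursue three aims. First, we bound the dimension of PO families at every period, which shows that the condition $N=4k$ is necessary. Second, we prove the nondegeneracy on which the identification of orbits from quantum traces rests. Third, we show that the quantum enhancement for $N=4k$ occurs at every $T\ge2$. Orbits through the poles of a Bloch sphere require a proviso, which we state with each result.

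*System Considered* — Let $L=j+1/2$ and $\lambda=4J\neq0$. For a real symmetric $N\times N$ coupling matrix $K$, the Floquet operator is $\hat U=\hat U_I\hat U_K$ with

$$
\hat U_I=\exp\Big(-\frac{i\lambda}{2L}\sum_{m,n}K_{mn}\hat S^z_m\hat S^z_n\Big),\qquad
\hat U_K=\prod_m e^{-2i\,\mathbf b\cdot\hat{\mathbf S}_m},
$$

where $\mathbf b=(b^x,0,b^z)$. We write $\nu=\dim\ker K$. The model of Ref. [4] has $K=K_0$, the adjacency matrix of a ring with $N\ge3$. Its eigenvalues are $2\cos(2\pi k/N)$, so $\nu=2$ if $4\mid N$ and $\nu=0$ otherwise.

We describe the kick by Euler angles,

$$
\cos(\beta/2)\,e^{-i\varphi/2}=\cos|\mathbf b|-i\,(b^z/|\mathbf b|)\sin|\mathbf b| .
$$

Throughout we assume $0<\beta<\pi$, which excludes only kicks that preserve the $z$ axis. Then $(\lambda,\varphi,\beta)$ are local coordinates on the space of $(J,b^x,b^z)$. Up to a sign and a unitary conjugation,

$$
\hat U=\Big(\prod_m e^{-i\beta\hat S_m^y}e^{-i\varphi \hat S_m^z}\Big)\hat U_I,\qquad 0\le\varphi<2\pi,
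$$

and we use this form. The classical map $F$ on $(S^2)^N$ is

$$
\mathbf n_{m,t+1}=R_y(\beta)R_z(\theta_{m,t})\,\mathbf n_{m,t},\qquad
\theta_t=\lambda Kp_t+\varphi\mathbf 1,\tag{1}
$$

where $p_{m,t}=n^z_{m,t}$ and $\mathbf 1=(1,\dots,1)$.

A PO of period $T$ is a fixed point $\gamma$ of $F^T$, repetitions included. Its monodromy matrix is $M_\gamma=DF^T(\gamma)$. We use the following terms.

- The PO is *degenerate* if $\det(M_\gamma-1)=0$, and *polar* if some $p_{m,t}=\pm1$.
- A spin is *resonant* if the product of its $T$ rotation matrices in Eq. (1) is the identity.
- A *family* is a connected analytic manifold of POs of dimension $e\ge1$. It is *pinned* if some $p_{m,t}$ equals $\pm1$ on all of it.
- A point of a family is *clean* if $\dim\ker(M_\gamma-1)=e$.

A collective family, along which every spin is displaced at every time, is never pinned.

*Periodic Orbit Expansion* — For a smooth weight $f$ on phase space, define

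$$
Z_T[f]=(2j+1)^N\int f(\gamma)\,\langle\gamma|\hat U^T|\gamma\rangle\,d\gamma .
$$

Here $|\gamma\rangle$ is a product of spin coherent states and $d\gamma$ is the normalized volume, so $Z_T[1]=\operatorname{Tr}\hat U^T$. All asymptotics refer to $j\to\infty$ at fixed $N$ and $T$.

**Proposition.** *(a) If all POs in the support of $f$ are nondegenerate, there are finitely many of them, and*

$$
Z_T[f]=\sum_\gamma f(\gamma)A_\gamma e^{iLS_\gamma}+O(1/L),\tag{2}
$$

*with real actions $S_\gamma$ and amplitudes $A_\gamma\ne0$ independent of $j$.*

*(b) Let $\gamma$ be a clean point of a family of dimension $e$. If $f\ge0$ has sufficiently small support and $f(\gamma)>0$, then $|Z_T[f]|\sim C L^{e/2}$ with $C>0$.*

Formulas of this type are known [8,9]. The supplemental material derives the version needed here. In case (a) the peaks of the action spectrum remain bounded, so the scaling exponent of Ref. [4] is zero. The difficulty is to decide which case occurs.

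*Transcendence Inequality* — The spin rotations in Eq. (1) are algebraic in $z_{m,t}=e^{i\theta_{m,t}}$, whereas the coupling is linear in $\theta$. Ax's theorem [10] limits how far these two structures can agree. It states that holomorphic germs $f_1,\dots,f_r$ which are linearly independent over $\mathbb Q$ modulo constants satisfy

$$
\operatorname{trdeg}_{\mathbb C}\mathbb C(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})\ \ge\ r+\operatorname{rank}(df_1,\dots,df_r).
$$

The transcendence degree is the maximal number of algebraically independent functions in the field. Using this inequality to control intersections of unexpectedly large dimension goes back to Zilber and Kirby [11].

**Lemma.** *Let $\theta_i$ and $h_k$ be finitely many analytic functions of $e$ variables, with joint Jacobian rank $e$. Let $r$ be the dimension of the rational span of the $\theta_i$ modulo constants, and put $z_i=e^{i\theta_i}$. Then*

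$$
\operatorname{trdeg}\mathbb C(\theta)\le r,\qquad \operatorname{trdeg}\mathbb C(z)\le r,\qquad
\operatorname{trdeg}\mathbb C(\theta,h,z)\ge r+e.\tag{3}
$$

*Proof.* Choose a basis $\vartheta_1,\dots,\vartheta_r$ among the $\theta_i$. Each $\theta_i$ is a constant plus a rational combination of these, which gives the first two bounds.

If the basis has Jacobian rank $e-k$, add $k$ of the functions $h$ that raise the rank to $e$. The enlarged list is still rationally independent modulo constants. Ax's theorem, applied to this list multiplied by $i$, gives transcendence degree at least $r+k+e$. Deleting the $k$ new exponentials lowers it by at most $k$. ∎

We also need the kinematics of one spin. Put $c=\cos\beta$ and $s=\sin\beta$. Write $\mathbf n_t=(x_t,y_t,p_t)$ and $R_z(\theta_t)\mathbf n_t=(X_t,Y_t,p_t)$. Equation (1) gives

$$
X_t=\frac{cp_t-p_{t+1}}s,\qquad x_{t+1}=\frac{p_t-cp_{t+1}}s,\qquad y_{t+1}=Y_t,\tag{4}
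$$

$$
s^2Y_t^2=G(p_t,p_{t+1}),\qquad G(p,p')=s^2-p^2-p'^2+2cpp',\tag{5}
$$

$$
z_t=\frac{X_t+iY_t}{x_t+iy_t}\qquad\text{if }p_t\neq\pm1 .\tag{6}
$$

Thus the sequence $p$ determines a closed trajectory up to the signs of the $Y_t$. Away from the poles, $z_t$ is algebraic in $p$. If $p_t=\pm1$, then $p_{t+1}=\pm c$.

If no $Y_t$ vanishes, the $p_t$ are local coordinates on the closed trajectories of the spin, and Eq. (6) defines $\theta=\Theta(p)$. When this holds for all spins, linearizing Eq. (1) yields

$$
\ker(M_\gamma-1)\cong\ker\big(\Theta'(p)-\lambda K\big).\tag{7}
$$

The matrices on the right act on $\mathbb R^{NT}$, with $K$ acting on the spin index.

*Isolated versus Collective Motion* — We state the results before proving them. Call a weight *admissible* if its support avoids all initial points for which some spin is at a pole at one of the times $0,\dots,T-1$. These points form a finite union of submanifolds of codimension two.

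Let $\mathcal O$ be the open set of parameters with

$$
\beta<2\pi/3,\qquad 2|\lambda|w>\pi,\qquad w=\sqrt{1-\tfrac43\sin^2(\beta/2)} .
$$

It contains the values $J=0.7$, $b^x=b^z=0.9$ used in Ref. [4], for which $w^2>1/3$.

**Main Theorem.** *Consider the ring, $K=K_0$.*

*(i) If $4\nmid N$, there is no unpinned family of any period. Moreover, for every $\mathbf b$ and all but countably many $J$, Eq. (2) holds for all $T$ and all admissible weights.*

*(ii) If $4\mid N$, then for almost all parameters in $\mathcal O$ and every $T\ge2$ there is an unpinned family. There is also an admissible weight with $|Z_T[f]|\sim Cj^2$ for even $T$ and $|Z_T[f]|\sim Cj$ for odd $T$, where $C>0$.*

This follows from the Proposition and the next three theorems.

**Theorem 1.** *For every $K$, every $T$ and all parameters, an unpinned family has dimension at most $T\nu$.*

For the second theorem, let $\mathcal C(K)$ be the finite set of numbers $\pm(K_{II}^{-1}K_{IP}\,\sigma)_m$. Here $I\sqcup P$ runs over the partitions of the spins with $K_{II}$ invertible, $m\in I$, and $\sigma\in\{\pm1\}^P$. An empty $P$ contributes $0$. For rational $K$ this set consists of rational numbers.

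**Theorem 2.** *Fix $K$ and $\mathbf b$. For all but countably many $\lambda$, every degenerate PO of any period has the following properties.*

*(a) It contains a resonant spin.*

*(b) If $\det K\ne0$, it is polar.*

*(c) If $\det K\neq0$ and $\cos\beta\notin\mathcal C(K)$, then at some time the principal submatrix of $K$ on the spins that are not at a pole is singular.*

Part (a) holds for every $N$. Resonance, the mechanism behind the manifold of Ref. [4], is therefore necessary for any degeneracy that persists under changes of $J$.

**Theorem 3.** *(a) Let $K\mathbf 1=d\,\mathbf 1$, $\nu\ge1$ and $|\lambda d|\cos(\beta/2)>\pi$. For every even $T$ there is a family of dimension $2\nu$. For fixed $\mathbf b$ and all but countably many such $\lambda$, it has a clean nonpolar point.*

*(b) Let $K=K_0$ and $4\mid N$. For almost all parameters in $\mathcal O$ and every odd $T\ge3$, there is a two-torus of POs with a clean nonpolar point.*

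Since $w\le\cos(\beta/2)$, part (a) applies to the ring with $4\mid N$ throughout $\mathcal O$. It also shows that Theorem 1 is sharp at $T=2$.

*Details of the Analysis* — We begin with Theorem 1. Regard $p$, $\theta$ and $z$ as analytic functions on an unpinned family of dimension $e$. By Eqs. (4) and (5), the map from orbits to $p$ has finite fibers, so its generic rank is $e$.

By Eq. (6), $z$ is algebraic over $\mathbb C(p)$. By Eq. (1), $p$ is determined linearly by $\theta$ and its own $T\nu$ components along $\ker K$. The Lemma with $h=p$ gives

$$
r+e\le\operatorname{trdeg}\mathbb C(\theta,p,z)=\operatorname{trdeg}\mathbb C(p)\le r+T\nu .
$$

Hence $e\le T\nu$. ∎

For Theorem 2 it suffices to treat one period $T$. Fix also the set of resonant spins and the set of pairs $(m,t)$ with $p_{m,t}=\pm1$. There are finitely many choices.

The pairs $(\lambda,\gamma)$ describing degenerate POs with these data form a difference of two real-analytic sets. They are therefore a countable union of connected analytic manifolds [12]. If $\lambda$ is constant on each manifold, only countably many couplings occur. Otherwise there is an analytic arc of such POs parametrized by $\lambda$, and the Lemma with $h=\lambda$ gives

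$$
\operatorname{trdeg}\mathbb C(\lambda,\theta,z)\ge r+1.\tag{8}
$$

We show that no such arc can violate (a), (b) or (c).

**(a)** Suppose that no spin is resonant. Each spin then lies on the axis of its accumulated rotation, whose matrix entries are Laurent polynomials in $z$. That rotation minus the identity is invertible on the plane normal to the axis. Hence locally $p=\mathcal P(\theta)$, where both $\mathcal P$ and its Jacobian $\mathcal P'$ are algebraic over $\mathbb C(z)$.

Thus $\theta=\lambda K\mathcal P+\varphi\mathbf 1$ is algebraic over $\mathbb C(\lambda,z)$. Since $\operatorname{trdeg}\mathbb C(z)\le r$, Eq. (8) forces $\lambda$ to be transcendental over $\mathbb C(z)$. Degeneracy, however, means

$$
\det(1-\lambda K\mathcal P')=0 .
$$

This is a polynomial equation for $\lambda$ with constant term $1$ and coefficients algebraic over $\mathbb C(z)$, a contradiction.

**(b)** Suppose that $K$ is invertible and the orbits are nonpolar. Then

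$$
p=\lambda^{-1}K^{-1}(\theta-\varphi\mathbf 1),\tag{9}
$$

and $z$ is algebraic over $\mathbb C(\lambda,\theta)$. By Eq. (8), the functions $\lambda,\vartheta_1,\dots,\vartheta_r$ are algebraically independent.

Take any polynomial relation between $\lambda$ and $p$ that holds along the arc. After Eq. (9) is inserted, it must be an identity in these $r+1$ variables. We may therefore freeze $\theta$ at one point of the arc and let $\lambda$ vary freely. The relation then holds for

$$
p=q/\lambda,\qquad q\ \text{fixed},\quad\lambda\ \text{arbitrary}.\tag{10}
$$

We now let $\lambda\to\infty$, in the spirit of the anti-integrable limit [13]. The actual orbits need not continue that far, since only polynomial identities are being continued.

Because $G(0,0)=s^2\neq0$, no $Y_{m,t}$ vanishes identically on the arc. After shrinking the arc, Eq. (7) applies. Let $\varepsilon$ run over all choices of signs of the $Y_{m,t}$, and put

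$$
D(\lambda,p)=\prod_\varepsilon\det\big(\Theta_\varepsilon'(p)-\lambda K\big).
$$

By Eqs. (4)–(6), the entries of $\Theta'_\varepsilon$ are rational in $p$ and $Y$. Their denominators are products of factors $Y_{m,t}$ and $1-p_{m,t}^2$. The product $D$ is invariant under each sign change, so it is a rational function of $(\lambda,p)$, regular at $p=0$.

One factor of $D$ vanishes along the arc. Hence $D(\lambda,q/\lambda)=0$ for all large $\lambda$. But every factor equals

$$
(-\lambda)^{NT}\big[(\det K)^T+O(1/\lambda)\big],
$$

which is nonzero for large $\lambda$. This is a contradiction.

**(c)** By (b) we may assume that the orbits are polar. At time $t$, let $P_t$ be the spins at the poles, $\sigma_t$ their signs and $I_t$ the remaining spins. Suppose that all $K_{I_tI_t}$ are invertible. Then

$$
p_{I_t,t}=K_{I_tI_t}^{-1}\Big[\lambda^{-1}(\theta_{I_t,t}-\varphi\mathbf 1)-K_{I_tP_t}\sigma_t\Big].\tag{11}
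$$

Apply the Lemma only to the angles $\theta_{m,t}$ with $m\in I_t$. Their exponentials are algebraic in $p$ by Eq. (6). As in (b), we may freeze these angles and send $\lambda$ to infinity.

Choose $m\in P_t$. Then $p_{m,t+1}=\pm c$ along the arc, and $m\in I_{t+1}$ because $|c|<1$. The limit of Eq. (11) at time $t+1$ gives $c\in\mathcal C(K)$, contrary to the hypothesis. ∎

*Collectivity at all periods* — To prove Theorem 3 we follow the ansatz of Refs. [4,5] and give all spins the same rotation of finite order. The additional step is to control the directions transverse to the resulting family.

Let $T$ be even and put $\bar p=(\pi-\varphi)/(\lambda d)$. By hypothesis $|\bar p|<\cos(\beta/2)$, which is equivalent to $G(\bar p,\bar p)>0$. Consider

$$
p_t=\bar p\,\mathbf 1+k_{t\bmod2},\qquad k_0,k_1\in\ker K\ \text{small}.
$$

Equation (1) gives $\theta_{m,t}=\pi$, and $R_y(\beta)R_z(\pi)$ is an involution. Each spin realizes its prescribed values $p_0,p_1$ if it starts from

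$$
x_0=(p_1-cp_0)/s,\qquad y_0=-\sqrt{G(p_0,p_1)}/s .
$$

This defines a nonpolar family of dimension $2\nu$, on which $Y_t=(-1)^tY_0$.

Differentiating Eq. (6) gives

$$
\delta\theta_t=\frac{\delta p_{t+1}}{sY_t}+\frac{\delta p_{t-1}}{sY_{t-1}}+a_t\,\delta p_t
$$

for some coefficients $a_t$. Variations of period two leave $\theta_t=\pi$ unchanged, so $a_t=0$. At $k_0=k_1=0$ we obtain, for each spin,

$$
\Theta'=\frac{B}{\sqrt{G(\bar p,\bar p)}},\qquad (B\xi)_t=(-1)^t(\xi_{t+1}-\xi_{t-1}).
$$

The matrix $B$ is symmetric, and its kernel consists of the sequences of period two. This kernel contributes exactly $2\nu$ dimensions to Eq. (7).

A further null vector requires a nonzero eigenvalue of $B$ to be an eigenvalue of $\lambda\sqrt{G(\bar p,\bar p)}\,K$. But

$$
\lambda^2G(\bar p,\bar p)=s^2\lambda^2-2(1-c)(\pi-\varphi)^2/d^2
$$

is strictly increasing in $|\lambda|$. For each $T$, such a coincidence occurs at only finitely many couplings. This proves part (a).

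Now let $T\ge3$ be odd, and put $\omega=\pi(T-1)/T\in[2\pi/3,\pi)$. Since $\beta<2\pi/3$, there is $\theta_*\in(0,\pi)$ with $\cos(\omega/2)=\cos(\beta/2)\cos(\theta_*/2)$. The matrix $R=R_y(\beta)R_z(\theta_*)$ rotates by $\omega$, so $R^T=1$. Its axis is

$$
\mathbf u=\frac{1}{\sin\frac\omega2}\Big(\sin\tfrac\beta2\sin\tfrac{\theta_*}2,\ \sin\tfrac\beta2\cos\tfrac{\theta_*}2,\ \cos\tfrac\beta2\sin\tfrac{\theta_*}2\Big).
$$

In particular $u_y\ne0$, and $u_z^2=1-\sin^2(\beta/2)/\sin^2(\omega/2)\ge w^2$.

Choose $\chi$ with $\lambda\chi\equiv\theta_*-\varphi\pmod{2\pi}$ and $|\lambda\chi|\le\pi$. In $\mathcal O$, the number $a=\chi/(2u_z)$ satisfies $|a|<1$. Outside a null set of parameters it is nonzero. Repeat around the ring the four spins

$$
a\mathbf u+\mathbf v,\qquad a\mathbf u+\mathbf v',\qquad a\mathbf u-\mathbf v,\qquad a\mathbf u-\mathbf v',\tag{12}
$$

where $\mathbf v$ and $\mathbf v'$ are normal to $\mathbf u$ and have length $\sqrt{1-a^2}$.

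The two neighbors of any spin add up to $2a\mathbf u$. This vector is fixed by $R$ and has $z$ component $\chi$. All spins therefore rotate by $R$ at every step, and Eq. (12) is a two-torus of POs. The supplemental material shows that it has a clean nonpolar point for almost all parameters, which proves part (b). ∎

The same theorems apply beyond the ring. A periodic $\ell_1\times\ell_2$ square lattice with $\ell_1,\ell_2\ge3$ has coupling eigenvalues $2\cos(2\pi k_1/\ell_1)+2\cos(2\pi k_2/\ell_2)$. One of them vanishes exactly when $\ell_1\ell_2$ is even. There are thus no unpinned families if both sides are odd. For an even $\ell\times\ell$ lattice, $\nu=2\ell-2$, and under the conditions of Theorem 3(a) some weighted trace grows as $j^{2\ell-2}$.

*Polar orbits and the unweighted trace* — In two situations the proviso about the poles disappears.

**Corollary.** *For fixed $K$ and $\mathbf b$ and all but countably many $J$, Eq. (2) holds for $\operatorname{Tr}\hat U^T$ itself in the following cases:*

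*(a) $T=1$, with arbitrary $K$ and $N$;*

*(b) every $T$, if all principal minors of $K$ are nonzero and $\cos\beta\notin\mathcal C(K)$.*

*Proof.* A single rotation $R_y(\beta)R_z(\theta)$ moves the $z$ axis, so no spin is resonant at $T=1$. Apply Theorem 2(a) in the first case and Theorem 2(c) in the second. ∎

Case (a) confines the bifurcation peaks discussed for $T=1$ in Ref. [4] to countably many couplings, for all $N$ at once.

Case (b) covers the torsion $V$ of Ref. [5], for which $K=K_0+(2V/J)\,\mathrm{Id}$. Every principal submatrix of $K_0$ is the ring or a direct sum of paths, with eigenvalues of the form $2\cos\pi q$, $q\in\mathbb Q$. It is therefore enough that the fixed ratio $V/J$ is not the cosine of a rational multiple of $\pi$.

For $4\nmid N$, case (b) also covers $K=K_0+\kappa K_0^2$ for all but finitely many $\kappa$. Indeed, $K_0^2$ is then positive definite, so each principal minor is a nonzero polynomial in $\kappa$. For $4\mid N$ and small $\kappa$, this perturbation preserves the kernel, and Theorem 3(a) still applies. An arbitrarily small change of the coupling thus removes the proviso from the nondegeneracy statement while retaining the multiple-of-four collectivity.

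The hypothesis of Theorem 1 cannot simply be dropped. Take $K=K_0$ with even $N$, and $\beta=\pi/2$, $\varphi=\lambda=\pi$. Place the even spins at the north pole and the odd spins anywhere on the great circle $x=0$. Each odd spin undergoes the involution $(x,y,z)\mapsto(z,-y,x)$ twice, while each even spin visits $(1,0,0)$ and returns. This is a pinned torus of period two and dimension $N/2$.

For the unperturbed ring with $4\nmid N$ and $T\ge2$, we have not excluded degenerate polar orbits at generic parameters. Theorem 2 restricts them: they need a resonant spin and, for irrational $\cos\beta$, a singular pattern of poles. Boundedness of the unweighted trace remains open in that case. Our growth estimates likewise concern weighted traces, and they do not determine the largest exponent.

*Conclusions* — The multiple-of-four condition, found in Ref. [4] as a sufficient condition at period two, is necessary for unpinned families of every period. It expresses the singularity of the coupling matrix, whose nullity bounds the dimension of these families on any lattice. For generic parameters in $\mathcal O$, it also separates bounded from growing traces, weighted away from the poles, at every period greater than one. The argument needs no enumeration of orbits, so their exponential proliferation with $N$ and $T$ is no obstacle.

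---

## Supplemental material

*Stationary Phase Evaluation* — We prove the Proposition. Let $\tau_y,\tau_z$ be Pauli matrices. Define the time-ordered product and its spin-$1/2$ expectation value by

$$
g_m=\prod_t e^{-i\beta\tau_y/2}e^{-i\theta_{m,t}\tau_z/2},\qquad
\zeta_m=\langle\mathbf n_m|g_m|\mathbf n_m\rangle .
$$

The corresponding spin-$j$ expectation value is $\zeta_m^{2j}$. Put

$$
H(p)=\sum_t\big(\tfrac\lambda2\,p_t\cdot Kp_t+\varphi\,\mathbf 1\cdot p_t\big),
$$

and let $h$ be a smooth compactly supported function equal to $1$ near $[-1,1]^{NT}$. Insert eigenstates of the $\hat S^z_m$ at each time step and apply Fourier inversion to $he^{-iLH}$. This gives the exact formula

$$
Z_T[f]=(2L)^N\Big(\frac L{2\pi}\Big)^{NT}\int d\gamma\,d\theta\,dp\;f(\gamma)h(p)\,e^{iL[\theta\cdot p-H(p)]}\prod_m\zeta_m^{2L-1}.
$$

Large $\theta$ contributes $O(L^{-\infty})$, by integration by parts in $p$.

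Let $\Delta_m$ be the displacement of $\mathbf n_m$ under the rotation $g_m$. Then $|\zeta_m|^2=1-|\Delta_m|^2/4$, so only a neighborhood of $\Delta=0$ matters. There the phase

$$
\Psi=\theta\cdot p-H(p)-2i\sum_m\log\zeta_m
$$

is locally smooth and has $\operatorname{Im}\Psi\ge0$. Its derivatives are

$$
\partial_p\Psi=\theta-\lambda Kp-\varphi\mathbf 1,\qquad
\partial_{\theta_{m,t}}\Psi=p_{m,t}-n^z_{m,t}+O(|\Delta|),\qquad
\partial_\gamma\Psi=O(|\Delta|).\tag{13}
$$

Here $\mathbf n_{m,t}$ is the spin propagated with the angles $\theta$.

For the second formula, the derivative of $2i\log\zeta_m$ is $\langle\mathbf n'|\tau_z|\mathbf n_{m,t}\rangle/\langle\mathbf n'|\mathbf n_{m,t}\rangle$. In this expression $\mathbf n'$ is $\mathbf n_m$ propagated backward from time $T$, so $|\mathbf n'-\mathbf n_{m,t}|=|\Delta_m|$. For the third, $\zeta_m$ is affine in $\mathbf n_m$, and its tangential gradient has modulus $|\Delta_m|/2$.

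Critical points with $\operatorname{Im}\Psi=0$ therefore correspond bijectively to POs. At such a point $\operatorname{Im}\Psi''$ is the quadratic form $\frac12\sum_m|\delta\Delta_m|^2$. Any complex null vector of $\Psi''$ consequently has $\delta\Delta=0$. Along vectors with $\delta\Delta=0$, the remainders in Eq. (13) have zero derivative, and the null-vector equations reduce to the linearization of Eq. (1). Hence

$$
\ker\Psi''\cong\ker(M_\gamma-1)\otimes\mathbb C .
$$

There are $2N+2NT$ integration variables, and the prefactor is proportional to $L^{N+NT}$. Stationary phase for complex phases (Theorems 7.7.1 and 7.7.5 of Ref. [14]) gives Eq. (2). Finiteness of the sum follows from compactness.

Near a clean point, the POs form exactly the given $e$-dimensional manifold, by the implicit function theorem. The phase is constant on it and nondegenerate in the transverse directions. Applying the same theorem transversally gives $L^{e/2}e^{iLS}$ times the integral of $f$ against a continuous, nowhere vanishing density, with an error smaller by a factor $1/L$. This integral is nonzero when $f\ge0$ has small support and $f(\gamma)>0$. ∎

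*Cleanness of the Odd-Period Tori* — Fix $\beta$, $T$ and $\chi$ with $0<|a|<1$. Since $\mathbf u$ is not parallel to $\hat{\mathbf y}$, we can choose $\mathbf v,\mathbf v'$ in Eq. (12) so that no $Y_{m,t}$ vanishes. The orbit is then nonpolar.

Vary $\lambda$ and set $\varphi\equiv\theta_*-\lambda\chi$. The trajectories and $\Theta'$ do not change. We claim that $\Theta'-\lambda K_0$ has nullity two for all but finitely many $\lambda$.

The torus supplies two null vectors. If the nullity were at least three for infinitely many $\lambda$, it would be so for all $\lambda$, because the minors are polynomials. Letting $\lambda\to\infty$ would give a three-dimensional space of variations with

$$
K_0\,\delta p=0,\qquad \Pi\,\Theta'\delta p=0,
$$

where $\Pi$ is the orthogonal projection onto $\ker K_0$. The trajectories have spatial period four, so these conditions read

$$
\delta p_{m+2}=-\delta p_m,\qquad \delta\theta_{m+2}=\delta\theta_m .
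$$

It suffices to show that each of the two pairs $(\mathbf n,\mathbf n')=(\mathbf n_m,\mathbf n_{m+2})$ admits at most a one-dimensional space of such variations.

A variation obeys $\delta\mathbf n_{t+1}=R(\delta\mathbf n_t+\delta\theta_t\,\hat{\mathbf z}\times\mathbf n_t)$. Since $R^T=1$, it closes only if

$$
\boldsymbol\Omega=\sum_{t=0}^{T-1}\delta\theta_t\,R^{-t}\hat{\mathbf z}
$$

is parallel to $\mathbf n_0$. The same holds for $\mathbf n_0'$. These two spins are not collinear, so $\boldsymbol\Omega=0$.

Their sum $\boldsymbol\Sigma=2a\mathbf u$ satisfies

$$
\delta\boldsymbol\Sigma_{t+1}=R\big(\delta\boldsymbol\Sigma_t+\delta\theta_t\,\hat{\mathbf z}\times\boldsymbol\Sigma\big),\qquad\delta\Sigma_t^z=0 .
$$

The $z$ component of the variation vanishes both before and after the rotation $R_y(\beta)$. Hence $\delta\boldsymbol\Sigma_t=\eta_t\hat{\mathbf y}$. The product $\boldsymbol\Sigma\cdot\delta\boldsymbol\Sigma_t$ is conserved and $au_y\ne0$, so $\eta_t=\eta$ is constant. The recursion becomes

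$$
\delta\theta_t\,\hat{\mathbf z}\times\boldsymbol\Sigma=\eta\,(R^{-1}\hat{\mathbf y}-\hat{\mathbf y}).\tag{14}
$$

Thus $\delta\theta_t=\delta\theta$ is constant as well. Now $0=\boldsymbol\Omega=Tu_z\,\delta\theta\,\mathbf u$ gives $\delta\theta=0$, and Eq. (14) gives $\eta=0$. What remains is $\delta\mathbf n_0'=-\delta\mathbf n_0$, normal to both spins. This is a one-dimensional space, which proves the claim.

The existence of a clean point with all $Y_{m,t}\neq0$ is an open condition on $(\lambda,\chi,\beta)$. Its complement is therefore measurable, and it is finite in $\lambda$ for each fixed $(\chi,\beta)$. By Fubini's theorem it has measure zero. The change of variables from $\chi$ to $\varphi$ is a local diffeomorphism for $\lambda\neq0$. A countable union over $T$ completes the proof. ∎
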